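\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{An Extremal Inequality for Long Markov Chains with Arbitrary Sources, and the Capacity of Gaussian Diamond and Cloud Radio Networks at High Link Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Several encoders observe the components of an arbitrary random vector in independent Gaussian noise and describe them separately. We prove that, above a rate threshold that does not depend on the dimension, the descriptions carry no more information about the vector than they would if everything were Gaussian. This holds if and only if each encoder's signal is a linear combination of the others. One consequence is the exact capacity of the Gaussian diamond network with noiseless relay links, for any number of relays and all sufficiently large link rates. Another is the exact sum capacity of the uplink cloud radio access network in the same regime, for almost every channel matrix with more base stations than users. In both cases Gaussian codebooks and distributed quantization are optimal, even when the relays know the codebooks.
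\end{abstract}

\section{Introduction}
Our main result is a Gaussian extremal inequality in which the source need not be Gaussian. Let $\bX=(X_1,\dots,X_K)$ consist of arbitrarily dependent random vectors in $\RR^n$. Put $Z_k=X_k+N_k$, where the $N_k\sim N(0,I_n)$ are independent of each other and of $\bX$. Let $\bV=(V_1,\dots,V_K)$ be obtained by passing each $Z_k$ through its own channel, independently of the rest. Call $\bX$ \emph{$\Sigma$-bounded} if the $K\times K$ matrix $\big[\frac1n\EE\, X_k\cdot X_l\big]$ is at most $\Sigma$ in the semidefinite order. With logarithms taken to base $e$, define
\begin{align}
G(r)=\tfrac12\log\det(I+\Sigma A),\qquad A=\diag\big(1-e^{-2r_1},\dots,1-e^{-2r_K}\big).\label{G}
\end{align}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be positive semidefinite with positive diagonal.
\begin{enumerate}
\item[(a)] Suppose that the range of $\Sigma$ contains no coordinate vector. Then there is a finite $r_0=r_0(\Sigma)$ such that, for every $n$, every $\Sigma$-bounded $\bX$ and all $r_1,\dots,r_K\ge r_0$,
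\begin{align}
I(Z_k;V_k|\bX)\le nr_k\ \text{ for all }k\qquad\Longrightarrow\qquad I(\bX;\bV)\le nG(r).\label{main}
\end{align}
\item[(b)] If the range of $\Sigma$ contains a coordinate vector, then for every $r\in(0,\infty)^K$ the implication \eqref{main} fails for some $n$, some $\Sigma$-bounded $\bX$ and some $\bV$.
\end{enumerate}
\end{theorem}

Equality holds in \eqref{main} when $\bX\sim N(0,\Sigma\otimes I_n)$ and $V_k$ is $Z_k$ plus Gaussian noise of variance $1/(e^{2r_k}-1)$. The first interesting case is $K=2$ and $X_k=\sqrt{S_k}\,U$, with $S_1,S_2>0$ and $\EE|U|^2\le n$. Then $V_1-Z_1-U-Z_2-V_2$ is a long Markov chain, and the conclusion reads
\begin{align}
e^{\frac2nI(U;V_1,V_2)}\le1+S_1(1-e^{-2r_1})+S_2(1-e^{-2r_2}).\label{two}
\end{align}
For Gaussian $U$, this holds at all rates and underlies the solution of the CEO problem by Oohama \cite{Oohama} and by Prabhakaran, Tse and Ramchandran \cite{PTR}. The inequality of Courtade and Jiao \cite{CJ} plays the same role for the two-encoder problem \cite{WTV}, and it too assumes a Gaussian source. Courtade's strong entropy power inequality \cite{Courtade} allows other sources, but measures them by their entropy power, which is zero for a codebook. Theorem \ref{thm:main} applies to codebooks, and it therefore yields converses for channel coding. We give two.

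\subsection{Capacity of the Gaussian diamond network}
A transmitter sends $U$ to two relays, which receive $Z_1$ and $Z_2$. Each relay has a noiseless link of rate $C$ to a receiver that observes nothing else. This version of the network of Schein and Gallager \cite{SG} was studied by Sanderovich, Shamai, Steinberg and Kramer \cite{SSSK}, and is also called the primitive diamond channel. Take $S_1=S_2=S$. It is shown in \cite{SSSK} that compress-and-forward achieves
\begin{align}
\max_{r\ge0}\min\Big\{\tfrac12\log\big(1+2S(1-e^{-2r})\big),\,2C-2r\Big\}
=\tfrac12\log\Big(1+2S-2Se^{-4C}\big(\sqrt{S^2+(1+2S)e^{4C}}-S\big)\Big).\label{diamond}
\end{align}

The matching converse for large $C$ takes a few lines. Given a code, let $I=\frac1nI(U;V_1,V_2)$ and $r_k=\frac1nH(V_k|U)$, so that $I\le2C-r_1-r_2$. If $r_1,r_2\ge r_0$, then \eqref{two} and concavity bound $I$ by \eqref{diamond}. Otherwise, \eqref{two} applied with $\max\{r_k,r_0\}$ gives $I\le\frac12\log(1+2S-Se^{-2r_0})$, which is less than \eqref{diamond} when $C$ is large. By Fano's inequality, \emph{for every $S>0$ the capacity equals \eqref{diamond} for all sufficiently large $C$.}

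The best previous upper bound known to us is due to Wu, \"Ozg\"ur, Peleg and Shamai \cite{WOPS}, and builds on the solution of Cover's relay problem \cite{WBO}. G\"und\"uz, Liu and Liu \cite{GLL} recently showed that the method of El Gamal, Gohari and Nair \cite{EGN} leads to the same bound. It does not meet \eqref{diamond}. As $C\to\infty$, the rate \eqref{diamond} falls short of $\frac12\log(1+2S)$ by $(1+o(1))Se^{-2C}/\sqrt{1+2S}$. Expanding the closed form in \cite{GLL} shows that their bound accounts for only the fraction $S/(2+4S)<1/4$ of this loss.

\subsection{Sum capacity of uplink cloud radio access networks}
Now let $L$ users encode independent messages into $U_1,\dots,U_L\in\RR^n$, with $\EE|U_l|^2\le nP_l$ and $P_l>0$. Base station $k$ receives $Z_k=\sum_lh_{kl}U_l+N_k$ and sends one of at most $e^{nC_k}$ indices to a central processor, which must decode every message. The index may be any function of $Z_k$. The sum capacity is the supremum of the total rates achievable with vanishing error probability.

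Put $H=[h_{kl}]$ and $\Sigma=H\diag(P_l)H^T$. For $\cS\subseteq[K]$, let $G_\cS(r)$ be \eqref{G} computed from the principal submatrices indexed by $\cS$, with $G_\emptyset=0$.

\begin{theorem}\label{thm:cran}
Suppose that every row of $H$ is nonzero and lies in the span of the other rows. Then there is a finite $C^*=C^*(\Sigma)$ such that, whenever $C_1,\dots,C_K\ge C^*$, the sum capacity equals
\begin{align}
\max\Big\{G(r):\ r\in[0,\infty)^K,\ \ G(r)-G_\cS(r)+\sum_{k\notin\cS}r_k\le\sum_{k\notin\cS}C_k\ \text{ for all }\cS\subseteq[K]\Big\}.\label{cran}
\end{align}
\end{theorem}

The hypothesis holds for almost every $H$ when $K>L$. For $L=1$ it holds for every diamond network with $K\ge2$ relays and nonzero gains. The link rates may be arbitrarily unequal.

\begin{remark}
The rate \eqref{cran} is that of Gaussian codebooks and distributed quantization \cite{SSSK,SSPS}. This scheme was known to be within a constant gap of capacity \cite{ZXYC}, and to be optimal if the users must draw Gaussian codebooks that are hidden from the relays \cite{SSSK,AZCS}. Theorem \ref{thm:cran} makes neither restriction. In its range, nothing can be gained from partial decoding, from lattice methods such as compute-and-forward \cite{NG}, or from quantizers tailored to the code.
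\end{remark}

The proof of Theorem \ref{thm:cran} is in Appendix \ref{app:cran}. The body of the paper proves Theorem \ref{thm:main}. In Section \ref{sec:one} we view each noise as a Brownian path, and use F\"ollmer's drift \cite{Follmer,Lehec} to attach to each description a vector that imitates a Gaussian description. The parametrization is that of stochastic localization \cite{Eldan}. In Section \ref{sec:many} we move the starting point of the paths from $\bX$ to a sample from a Gaussian posterior. All encoders together may be able to detect this change, since they may be able to decode $\bX$. The point is that no single encoder can. Section \ref{sec:closing} says what is left open, and Appendix \ref{app:aux} states the standard facts that we use.

\section{Single-Encoder Setting}\label{sec:one}
For random vectors in $\RR^n$, write $\langle U,W\rangle=\frac1n\EE\,U\cdot W$ and $\|U\|^2=\langle U,U\rangle$. Mutual information is a supremum over finite quantizations, and quantizing $V_k$ preserves the hypothesis of \eqref{main}. So in proving part (a) we assume that each $V_k$ takes finitely many values.

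In this section we fix one encoder, drop its index, and assume $I(Z;V|\bX)\le nr$. Let $B(u)$, $0\le u\le1$, be a Brownian motion started at $X$, with increments independent of $\bX$, and let $Z=B(1)$. Define
\begin{align}
a=1-e^{-2r},\qquad b=e^{2r}-1,\qquad u(s)=\frac1a-\frac1s,\qquad Y(s)=sB(u(s)),\qquad a\le s<b.
\end{align}
Thus $Y(a)=aX$ and $1-u(s)=1/s-1/b$. Let $\ell_s(y)$ be $\log\Pr\{V=v\,|\,Y(s)=y\}$ evaluated at $v=V$. This is the logarithm of a Gaussian convolution, so it is smooth, it grows at most quadratically, and its derivatives grow at most polynomially. Put
\begin{align}
\phi_s(y)=\ell_s(y)+\frac{|y|^2}{2s},\qquad M(s)=\nabla\phi_s(Y(s)),\qquad\delta(s)=\frac1a-\|M(s)-X\|^2.
\end{align}
Note that $M(s)$ is a function of $(V,Y(s))$ alone. For orientation, if $V$ were $Z$ plus Gaussian noise of variance $1/b$, then $\phi_s$ would be affine, $M(s)$ would equal $V$, and $\delta$ would vanish.

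\begin{lemma}\label{lem:path}
In the filtration generated by $\bX$, $V$ and the path of $Y$, the process $M$ is a square-integrable martingale, and $dY=M\,ds+dW$ for a Brownian motion $W$. For $a\le s\le s'<b$,
\begin{align}
\EE\big[M(s)\,\big|\,\bX,(Y(t))_{t\le s}\big]&=B(u(s)),\label{mean}\\
\|M(s')-M(s)\|^2&=\delta(s)-\delta(s'),\label{incr}\\
\langle M(s')-M(s),Y(s')-Y(s)\rangle&=(s'-s)\,\delta(s),\label{cov}\\
\nabla^2\phi_s\succeq-\frac{I_n}{b-s},\qquad\EE\Tr\nabla^2\phi_s(Y(s))&=n\delta(s),\label{hess}\\
\frac2nI(Y(s);V|\bX)&=\log\frac sa-\int_a^s\delta(t)\,dt.\label{info}
\end{align}
In particular, $\delta$ is nonincreasing and $\int_a^b\delta\ge0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{aux:follmer} given $\bX$. The drift at time $u=u(s)$ is $f=s\nabla\ell_s(Y(s))$, so
\[
M(s)=B(u)+f/s=\EE[Z|V,B(u)]+f/b
\]
is a sum of two square-integrable martingales. Since $du=ds/s^2$, we have $dY=B\,ds+s\,dB=M\,ds+dW$. The martingale property gives \eqref{incr}.

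The probabilities $\Pr\{V=v|Y(s)=y\}$ sum to one. Hence $\nabla\ell_s$ and $\Tr\nabla^2\ell_s+|\nabla\ell_s|^2$, evaluated at $Y(s)$, have mean zero given $\bX$ and the path up to $s$. This proves \eqref{mean}. It also shows that $\delta(s)=1/s-\|\nabla\ell_s(Y(s))\|^2$, which gives the identity in \eqref{hess} and, by Lemma \ref{aux:follmer}, gives \eqref{info}. As a function of $y/s$, $\ell_s$ is the logarithm of a convolution with a Gaussian of variance $1-u$. Therefore $\nabla^2\phi_s\succeq\big(\frac1s-\frac1{s^2(1-u)}\big)I_n=-\frac1{b-s}I_n$.

For \eqref{cov}, let $T=Y(s')-Y(s)-(s'-s)X$. By \eqref{mean},
\[
\langle M(s')-X,T\rangle=s'u(s')-su(s)=(s'-s)/a.
\]
By the equation for $dY$, $\langle M(s)-X,T\rangle=(s'-s)\|M(s)-X\|^2$. Subtract, and note that $M(s')-M(s)$ is orthogonal to $X$.

Finally, the left side of \eqref{info} is at most $2r=\log(b/a)$. Letting $s\uparrow b$ gives $\int_a^b\delta\ge0$.
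\end{proof}

An encoder can save rate by merging distant quantization cells that $\bX$ cannot tell apart. This appears as a drop of $\delta$ at small $s$. The next lemma shows that such a drop leaves a corresponding uncertainty in $M$, which we will later use against the encoder.

\begin{lemma}\label{lem:amb}
Let $a<\sigma\le b/3$ and $0<\gamma\le\sigma$, and let $N'\sim N(0,I_n)$ be independent of everything else. Then
\begin{align}
\iota(\gamma)\triangleq\frac1nI\big(M(\sigma);\gamma M(\sigma)+\sqrt\gamma N'\,\big|\,\bX,V\big)\ge\frac{\gamma}{6\sigma}\int_a^\sigma\big(\delta(s)-\delta(\sigma)\big)\,ds.
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{aux:immse}, $\iota$ is concave and $\iota(0)=0$, so it suffices to treat $\gamma=\sigma$. Suppress the argument $\sigma$ in $Y$, $M$ and $\phi$. Put
\[
t=\sigma-a,\qquad\Omega=\sigma M+\sqrt\sigma N',\qquad\hat M=\EE[M|\bX,V,\Omega],\qquad\mu=\|M-\hat M\|^2.
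\]
Lemma \ref{aux:immse} also gives $\sigma\mu\le2\iota(\sigma)$.

Given $\bX$, we have $Y\sim N(\sigma X,\frac{\sigma t}{a}I_n)$. It follows that the gradient of the log-density of $Y$ given $(\bX,V)$ is $-R/t$, where $R=Y-aX-tM$. So $\EE\,R\cdot g(Y)=t\,\EE\operatorname{div}g(Y)$ for smooth $g$ of polynomial growth, conditionally on $(\bX,V,N')$. The choice $g=R$ gives $\|R\|^2=t-t^2\delta(\sigma)$. As a function of $Y$, the vector $M-\hat M$ has Jacobian $(I_n-\sigma\Gamma)\nabla^2\phi$, where $\Gamma=\Cov(M|\bX,V,\Omega)\succeq0$. By \eqref{hess},
\[
\langle R,M-\hat M\rangle\le t\delta(\sigma)+\frac{t\sigma\mu}{b-\sigma}\le t\delta(\sigma)+\frac{t\mu}2.
\]
Hence $\|Y-aX-t\hat M\|^2=\|R+t(M-\hat M)\|^2\le t\big(1+t\delta(\sigma)+2t\mu\big)$. The maximum-entropy bound and $\log(1+x)\le x$ now yield
\[
\frac2nh(Y|\bX,V)=2\iota(\sigma)+\frac2nh(Y|\bX,V,\Omega)\le\log(2\pi et)+t\delta(\sigma)+6\iota(\sigma).
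\]
By \eqref{info}, the left side equals $\log(2\pi et)+\int_a^\sigma\delta$.
\end{proof}

\section{Multi-Encoder Setting}\label{sec:many}
We now carry out the above construction for each encoder, using independent Brownian motions, and restore the index $k$. Let $P$ denote the joint law of $\bX$, $\bV$ and the paths. A $K\times K$ matrix acts on a $K$-tuple of vectors in $\RR^n$ by forming linear combinations. Gaussian variances and covariances are stated per coordinate of $\RR^n$.

\subsection{Proof of Theorem \ref{thm:main}(a)}
By hypothesis there is an $\epsilon\in(0,\frac12)$ such that
\begin{align}
x_k^2\le(1-2\epsilon)|x|^2\qquad\text{for all $k$ and all $x$ in the range of $\Sigma$}.\label{lev}
\end{align}
Since $\bX$ is $\Sigma$-bounded, each of its $n$ coordinates lies in this range almost surely. For the output $T$ of a channel with input $\bX$, let $d(T)$ be $\frac1n$ times the relative entropy between the law of $T$ and the law that $T$ would have if $\bX\sim N(0,\Sigma\otimes I_n)$. We measure the non-Gaussianity of the source by the finite number
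\begin{align}
D=d\big(\sqrt{1-\epsilon}\,\bX+(N_1,\dots,N_K)\big).
\end{align}
Suppose that $T$ is $F\bX$ plus independent Gaussian noise of covariance $\Gamma\succ0$. We call $F^T\Gamma^{-1}F$ the Fisher matrix of $T$. If it is at most $(1-\epsilon)I$ as a quadratic form on the range of $\Sigma$, then $T$ can be simulated from the observation defining $D$ by applying a linear map and adding noise. In that case $d(T)\le D$.

Fix a nonempty $\cS\subseteq[K]$. Until the end of Lemma \ref{lem:est}, matrices and tuples are restricted to $\cS$, except that conditioning on $\bX$, the quantities $d$ and $D$, and Fisher matrices refer to the whole source. Define
\begin{align}
\Theta=A-(\Sigma+A^{-1})^{-1},\qquad\text{so that}\qquad0\preceq\Theta\preceq A\preceq I.
\end{align}
Let $q$ denote the Gaussian model in which $\mathbf x\sim N(0,\Sigma)$ and $\mathbf m|\mathbf x\sim N(\mathbf x,A^{-1})$. In this model, $A\mathbf x|\mathbf m\sim N(\Theta\mathbf m,\Theta)$.

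Fix times $\sigma\ge\Delta\ge2$ with $\sigma'=\sigma+\Delta<\min_kb_k$. Write $\bY,\bM$ for the values of the processes at $\sigma$, and $\bY',\bM'$ for their values at $\sigma'$. Put
\[
w_k=\delta_k(\sigma)-\delta_k(\sigma')=\|M_k'-M_k\|^2.
\]
With $\boldsymbol\xi$ standard Gaussian and independent of everything else, define $\tilde\bX$ and $\tilde\bY$ by
\begin{align}
A\tilde\bX=\frac1\Delta\Theta(\bY'-\bY)+\Big(\Theta-\frac{\Theta^2}\Delta\Big)^{1/2}\boldsymbol\xi,\qquad\tilde\bY=\bY+A(\tilde\bX-\bX).\label{fake}
\end{align}
If $\bM(s)$ were constant on $[\sigma,\sigma']$, then $\tilde\bX$ would be an exact sample from $q(\cdot|\bM)$. The tuple $\tilde\bY$ is the result of moving the starting point of the paths from $A\bX$ to $A\tilde\bX$.

We need one more degree of freedom. The value of $I(\bX;\bV)$ is unchanged if we couple the paths differently, as long as the law of $(\bX,\bV)$ is preserved.

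\begin{definition}
A law $P'$ is \emph{admissible} if $dP'/dP$ exists and is a function of $\bX$ and $(V_k,Y_k(\sigma))_{k\in\cS}$, and if $P'$ agrees with $P$ on $(\bX,\bV)$ and on each triple $(\bX,B_k,V_k)$. We put $\kappa=\frac1nD(P'\|P)$ and require it to be finite.
\end{definition}

Under any admissible law, given $\bX$, $\bV$ and the paths up to $\sigma$, the paths continue independently and exactly as they do under $P$. The following lemma says that a single encoder can hardly tell $\tilde Y_k$ from $Y_k$. It is the place where \eqref{lev} is used.

\begin{lemma}\label{lem:couple}
There is a $\Delta\ge2/\epsilon$, depending only on $\epsilon$, with the following property. For every $\sigma$ as above, every admissible $P'$ and every $k\in\cS$, one can extend $P'$ by a vector $Y_k^\circ$ such that $(Y_k^\circ,Y_k',V_k)$ has the law of $(Y_k,Y_k',V_k)$ and
\begin{align}
\|\tilde Y_k-Y_k^\circ\|^2\le16\Delta D+8\kappa.\label{close}
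\end{align}
\end{lemma}
\begin{proof}
We first work under $P$. Given $\bX$, the increment $\bY'-\bY$ is Gaussian with mean $\Delta\bX$ and covariance $\Delta^2A^{-1}+\Delta I$. Therefore
\begin{align}
A\tilde\bX\,|\,\bX\sim N\big(\Theta\bX,\ \Theta A^{-1}\Theta+\Theta\big),\qquad\Theta A^{-1}\Theta+\Theta\preceq2I.\label{xt}
\end{align}

Suppose for a moment that $\bX\sim N(0,\Sigma\otimes I_n)$. Then $\Cov(\bY(s),\bY(s'))=ss'(A-\Theta)^{-1}-s'I$ for $s\le s'$, and $\Cov(\bX,\bY(s))=s\Sigma$. Using \eqref{xt} and $\Theta(A-\Theta)^{-1}=A\Sigma$, we find
\[
\Cov(\tilde\bY-\bY,\bY')=0,\qquad\Cov(\tilde\bY-\bY,\bY)=-\Theta,\qquad\Cov(\tilde\bY-\bY)=2\Theta.
\]
So in the Gaussian case $(\tilde Y_k,Y_k')$ and $(Y_k,Y_k')$ have the same law. Let $\nu(\cdot|Y_k')$ be the common conditional law of the first entry. Its variance is at most that of
\[
\omega\triangleq\frac\sigma{\sigma'}Y_k'-Y_k=\sigma\big[B_k(u_k(\sigma'))-B_k(u_k(\sigma))\big],
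\]
which is $\sigma\Delta/\sigma'\in[\Delta/2,\Delta]$.

Return to general $\bX$, and note that $1-1/\Delta\le u_k(\sigma)\le u_k(\sigma')\le1$. The pair $(Y_k,Y_k')$ has Fisher matrix $e_ke_k^T/u_k(\sigma)$, where $e_k$ is the $k$th coordinate vector. The pair $(\tilde Y_k,Y_k')$ is an invertible linear function of
\[
T_1=B_k(u_k(\sigma')),\qquad T_2=\Delta^{-1/2}\big(\omega+a_kX_k-a_k\tilde X_k\big).
\]
Given $\bX$, the covariance of $\omega$ and $T_1$ is $\Delta/\sigma'\le\frac12$. By \eqref{xt}, given $\bX$, the vector $T_2$ has mean $\Delta^{-1/2}((A-\Theta)\bX)_k$ and standard deviation at least $2^{-1/2}-(2/\Delta)^{1/2}$, and its covariance with $T_1$ is at most $2\Delta^{-1/2}$ in absolute value. Thus both pairs have Fisher matrix $e_ke_k^T+O(\Delta^{-1/2})$, with an absolute implied constant. By \eqref{lev}, we can fix $\Delta\ge2/\epsilon$ so large that
\[
d(Y_k,Y_k')\le D\qquad\text{and}\qquad d(\tilde Y_k,Y_k')\le D.
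\]
By the chain rule and Lemma \ref{aux:talagrand}, the laws of $Y_k$ and of $\tilde Y_k$ given $Y_k'$ are each at squared Wasserstein distance at most $2n\Delta D$ from $\nu(\cdot|Y_k')$, on average. Under $P$, conditioning also on $V_k$ changes neither law.

It remains to pass to $P'$. Under $P$, the law of $\tilde Y_k$ given $(\bX,B_k,V_k)$ is Gaussian with variance at most $2$, by \eqref{xt}. The conditioning triple has the same law under $P'$. Hence the two conditional laws of $\tilde Y_k$ have average relative entropy at most $n\kappa$, and average squared Wasserstein distance at most $4n\kappa$. Gluing the three couplings over $(Y_k',V_k)$ gives $\|\tilde Y_k-Y_k^\circ\|\le2\sqrt\kappa+2\sqrt{2\Delta D}$, which implies \eqref{close}.
\end{proof}

From now on $\Delta$ has this value, and $c_1=33K\Delta$. The next lemma is the central estimate.

\begin{lemma}\label{lem:est}
Suppose $a_k\ge1-\epsilon/2$ and $b_k\ge\sigma+64K\Delta$ for all $k$. For every admissible $P'$,
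\begin{align}
\frac1nI(\bX;\bV_\cS)\le G_\cS(r)+\sum_{k\in\cS}\Big(c_1w_k-\frac{\Theta_{kk}}2\delta_k(\sigma)\Big)+\frac D4+2\kappa-\sum_{k<l}\Theta_{kl}\langle M_k-X_k,M_l-X_l\rangle,\label{est}
\end{align}
where the inner products are computed under $P'$. If $P'=P$, the last two terms vanish. If in addition $\cS=[K]$, then $D$ may be subtracted from the right side.
\end{lemma}
\begin{proof}
Let $Q$ be the law that $(\bX,\bY,\bV)$ would have if the same encoders were applied to the source $N(0,\Sigma\otimes I_n)$. By data processing,
\begin{align}
I(\bX;\bV)+D(P'_{\tilde\bX\tilde\bY}\|Q_{\bX\bY})\le I(\bX;\tilde\bX,\tilde\bY,\bV)+D(P'_{\tilde\bX\tilde\bY\bV}\|Q)=\EE\,D(P'_{\tilde\bX\tilde\bY\bV|\bX}\|Q).\label{var}
\end{align}
We have $\tilde\bY-A\tilde\bX=\bY-A\bX$. Under $P$, this tuple observes each $X_k$ in independent Gaussian noise, at signal-to-noise ratio $a_k(1-a_k/\sigma)\ge1-\epsilon$. So if $P'=P$ and $\cS=[K]$, the divergence on the left of \eqref{var} is at least $nD$. It therefore suffices to bound the right side of \eqref{var} by $n$ times the right side of \eqref{est}.

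Let $p(\mathbf y|\mathbf x)$ be the density of $\bY$ given $\bX$ under $P$. Given $\bX$, the map $(\tilde\bX,\bY)\mapsto(\tilde\bX,\tilde\bY)$ preserves volume. Hence the right side of \eqref{var} is at most
\begin{align}
n\kappa+\EE\Big[\log\frac{p(\bY|\bX)\,P'(\tilde\bX|\bX,\bY,\bV)}{q(\tilde\bX)\,p(\tilde\bY|\tilde\bX)}+\sum_k\big(\ell_{k,\sigma}(Y_k)-\ell_{k,\sigma}(\tilde Y_k)\big)\Big].\label{ratio}
\end{align}
Here densities of $\tilde\bX$ are taken on the range of $\Sigma\otimes I_n$, in which it lies. Let $q(\mathbf m|\mathbf y)$ be the density of $N(\mathbf y/\sigma,I/\sigma)$. Completing the square shows that $p(\mathbf y|\mathbf x)q(\mathbf m|\mathbf y)/q(\mathbf m|\mathbf x)$ is the density of $N\big((\sigma I-A)\mathbf m,\sigma I-A\big)$ at the point $\mathbf y-A\mathbf x$. This ratio therefore has the same value at $(\bX,\bY,\bM)$ and at $(\tilde\bX,\tilde\bY,\bM)$. By Bayes' rule, \eqref{ratio} equals $n(\kappa+E_1+E_2+E_3)$, where
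\begin{gather*}
nE_1=\EE\log\frac{q(\bM|\bX)}{q(\bM)},\qquad nE_2=\EE\,D\big(P'_{\tilde\bX|\bX\bY\bV}\,\big\|\,q(\cdot|\bM)\big),\\
nE_3=\sum_k\EE\big[\phi_{k,\sigma}(Y_k)-\phi_{k,\sigma}(\tilde Y_k)+M_k\cdot(\tilde Y_k-Y_k)\big].
\end{gather*}

The term $E_1$ depends only on second moments. We know that $\EE[\bM|\bX]=\bX$, that $\|M_k-X_k\|^2=1/a_k-\delta_k(\sigma)$, and that $\bX$ is $\Sigma$-bounded. Hence
\begin{align}
E_1\le G_\cS(r)+\frac12\sum_k\Theta_{kk}\delta_k(\sigma)-\sum_{k<l}\Theta_{kl}\langle M_k-X_k,M_l-X_l\rangle.\label{E1}
\end{align}

For $E_2$, observe that \eqref{fake} sends the law $N(\Delta\bM,\Delta I)$ for $\bY'-\bY$ to the law $q(\cdot|\bM)$ for $\tilde\bX$. By data processing, Lemma \ref{aux:girsanov} and \eqref{incr},
\begin{align}
E_2\le\frac12\sum_k\int_\sigma^{\sigma'}\|M_k(s)-M_k\|^2\,ds\le\frac\Delta2\sum_kw_k.\label{E2}
\end{align}

For $E_3$, put $\psi_k(y)=\phi_{k,\sigma}(y)-M_k'\cdot y$, so that
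\[
E_3=\sum_k\Big(\frac1n\EE\big[\psi_k(Y_k)-\psi_k(\tilde Y_k)\big]-\langle M_k'-M_k,\tilde Y_k-Y_k\rangle\Big).
\]
The martingale increment $M_k'-M_k$ is orthogonal to $\bX$, to $\boldsymbol\xi$, and to the increments of the other paths. By \eqref{fake} and \eqref{cov}, the inner product therefore equals $\Theta_{kk}\delta_k(\sigma)$.

The function $\psi_k$ is determined by $(Y_k',V_k)$. So the vector $Y_k^\circ$ of Lemma \ref{lem:couple} satisfies
\[
\EE\psi_k(Y_k^\circ)=\EE\psi_k(Y_k),\qquad\|\nabla\psi_k(Y_k^\circ)\|^2=\|M_k-M_k'\|^2=w_k.
\]
Let $\rho^2=16\Delta D+8\kappa$. Expanding $\psi_k$ about $Y_k^\circ$ and using \eqref{hess} and \eqref{close},
\[
\frac1n\EE\big[\psi_k(Y_k)-\psi_k(\tilde Y_k)\big]\le\rho\sqrt{w_k}+\frac{\rho^2}{2(b_k-\sigma)}\le32K\Delta\,w_k+\frac{\rho^2}{64K\Delta}.
\]
Summing over $k$, we obtain
\begin{align}
E_3\le\sum_k\big(32K\Delta\,w_k-\Theta_{kk}\delta_k(\sigma)\big)+\frac D4+\kappa.\label{E3}
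\end{align}
Adding $\kappa$, \eqref{E1}, \eqref{E2} and \eqref{E3} proves \eqref{est}.
\end{proof}

Next we construct a law that exploits the last term of \eqref{est}. It uses the uncertainty found in Lemma \ref{lem:amb} to correlate two noises while leaving the descriptions conditionally independent.

\begin{lemma}\label{lem:recouple}
Let $\cS=[K]$, $k\ne l$ and $\gamma>0$, and let $\iota_k=\iota_k(\gamma)$ be as in Lemma \ref{lem:amb}. For either choice of sign there is an admissible $P'$ with $\kappa\le\iota_k$ and
\[
\langle M_k-X_k,M_l-X_l\rangle=\pm2\iota_k\sqrt{u_l(\sigma)/\gamma},
\]
under which the corresponding inner products of all other pairs vanish.
\end{lemma}
\begin{proof}
Generate $\bX$ and all encoders other than $l$ according to $P$. With a new Brownian motion $W'$, let $\Omega_t=tM_k+W'_t$ and $\hat M_t=\EE[M_k|\bX,V_k,\Omega_t]$, and put
\[
\Xi=\gamma^{-1/2}\Big(\Omega_\gamma-\int_0^\gamma\hat M_t\,dt\Big).
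\]
By Lemma \ref{aux:immse}, $\Xi$ is standard Gaussian and independent of $(\bX,V_k)$, and
\[
\langle M_k-X_k,\Xi\rangle=\gamma^{-1/2}\int_0^\gamma\|M_k-\hat M_t\|^2\,dt=2\iota_k/\sqrt\gamma.
\]
Set $B_l(u_l(\sigma))=X_l\pm\sqrt{u_l(\sigma)}\,\Xi$. Generate the rest of $(B_l,V_l)$ from its law under $P$ given this point and $\bX$.

Each encoder then has the correct joint law with $\bX$. The descriptions remain independent given $\bX$, because $\Xi$ is independent of $(\bX,V_k)$. The density with respect to $P$ depends only on $(\bX,V_k,Y_k,Y_l)$, and
\[
n\kappa=I(B_k,V_k;\Xi|\bX)=I(B_k;\Xi|\bX,V_k)\le I\big(M_k;(\Omega_t)_{t\le\gamma}\,\big|\,\bX,V_k\big)=n\iota_k.
\]
Finally, by \eqref{mean}, the mean of $M_l-X_l$ given $(\bX,B_k,V_k,\Xi)$ is $\pm\sqrt{u_l(\sigma)}\,\Xi$. All other pairs of encoders are independent given $\bX$.
\end{proof}

We can now choose the constants. Take $\cS=[K]$. As $A\to I$, the matrix $\Theta$ tends to $I-(I+\Sigma)^{-1}$, whose diagonal is positive. Every row of this limit also has a nonzero off-diagonal entry. Otherwise some $e_k$ would be an eigenvector of $\Sigma$ with eigenvalue $\Sigma_{kk}>0$, and would lie in its range. So there is a $c_0=c_0(\Sigma)\in(0,1]$ such that, when $r_0$ is large,
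\begin{align}
\Theta_{kk}\ge c_0\qquad\text{and}\qquad\max_{l\ne k}|\Theta_{kl}|\ge c_0\qquad\text{for all }k.\label{c0}
\end{align}
Let $\gamma=c_0^2/9$ and $c=\gamma/(24K)$, and choose an integer $J$ with $c\log J\ge2c_1+2$. Then choose $r_0$ so large that $\min_kr_k\ge r_0$ implies \eqref{c0} and
\[
a_k\ge1-\epsilon/2,\qquad b_k\ge(J+1)^2\Delta+64K\Delta\qquad\text{for all }k.
\]
All of these constants depend only on $\Sigma$, and Lemmas \ref{lem:amb}--\ref{lem:recouple} apply with $\sigma=j\Delta$ for $j=1,\dots,J$.

Let $\alpha_k$ be the average of $\delta_k^+=\max\{\delta_k,0\}$ over $[a_k,\Delta]$. Since $\delta_k$ is nonincreasing, for $\Delta\le s<b_k$ we have $\delta_k(s)\le\alpha_k$ and $0\le\int_{a_k}^{b_k}\delta_k\le s\alpha_k+(b_k-s)\delta_k(s)$. Thus
\begin{align}
-\alpha_k/J\le\delta_k(s)\le\alpha_k\qquad\text{for }\Delta\le s\le(J+1)\Delta.\label{sandwich}
\end{align}
Put $\Lambda=G(r)-\frac1nI(\bX;\bV)$. Our goal is to show that $\Lambda\ge0$.

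Fix $\sigma=j\Delta$ and let $F_j=\sum_k\big(\frac12\Theta_{kk}\delta_k(\sigma)-c_1w_k\big)$. Lemma \ref{lem:est} with $P'=P$ gives
\begin{align}
\Lambda\ge F_j+\tfrac34D.\label{first}
\end{align}
For each $k$, choose $l\ne k$ with $|\Theta_{kl}|\ge c_0$, and take $P'$ from Lemma \ref{lem:recouple} with the sign of $\Theta_{kl}$. Since $u_l(\sigma)\ge\frac14$, the last sum in \eqref{est} is at least $c_0\iota_k/\sqrt\gamma=3\iota_k$, while $2\kappa\le2\iota_k$. Moreover,
\[
\int_{a_k}^\sigma\big(\delta_k(s)-\delta_k(\sigma)\big)\,ds\ge\int_{a_k}^\Delta\big(\delta_k^+(s)-\delta_k^+(\sigma)\big)\,ds\ge\frac\Delta2\big(\alpha_k-\delta_k^+(\sigma)\big).
\]
So Lemmas \ref{lem:est} and \ref{lem:amb} give
\begin{align}
\Lambda\ge F_j-\tfrac14D+\frac\gamma{12j}\big(\alpha_k-\delta_k^+(\sigma)\big).\label{second}
\end{align}
Average \eqref{first}, with weight $\frac12$, and the $K$ inequalities \eqref{second}, with weights $\frac1{2K}$. By \eqref{c0} and \eqref{sandwich}, $\frac12\Theta_{kk}\delta_k(\sigma)\ge\frac cj\delta_k^+(\sigma)-\alpha_k/J$. We arrive at
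\[
\Lambda\ge\frac D4+\sum_k\Big[\Big(\frac cj-\frac1J\Big)\alpha_k-c_1\big(\delta_k(j\Delta)-\delta_k((j+1)\Delta)\big)\Big].
\]
Now average over $j=1,\dots,J$. The differences of $\delta_k$ telescope, and their sum is at most $2\alpha_k$ by \eqref{sandwich}. Since $c\log J-1-2c_1\ge1$, we conclude that
\begin{align}
\Lambda\ge\frac D4+\frac1J\sum_k\alpha_k\ge0.\label{final}
\end{align}
This proves Theorem \ref{thm:main}(a).

A subset of the encoders need not satisfy the hypothesis of the theorem. However, \eqref{final} shows that a subset can exceed its Gaussian value only at a proportional cost to the full set. We need this for unequal links.

\begin{corollary}\label{cor:subset}
In the setting of Theorem \ref{thm:main}(a), let $\bV$ be finite-valued and satisfy the hypothesis of \eqref{main}. There is a $c_2=c_2(\Sigma)$ such that, for all $\cS\subseteq[K]$,
\[
\tfrac1nI(\bX;\bV_\cS)\le G_\cS(r)+c_2\big(G(r)-\tfrac1nI(\bX;\bV)\big).
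\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:est} with $\sigma=\Delta$ and $P'=P$. By \eqref{sandwich}, the left side exceeds $G_\cS(r)$ by at most $D/4+(2c_1+1)\sum_k\alpha_k$. By \eqref{final}, we may take $c_2=(2c_1+1)J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}
Suppose that $e_k$ lies in the range of $\Sigma$. Then so does $g=(I+\Sigma)e_k$, and hence $\eta gg^T\preceq\Sigma$ for some $\eta>0$. In dimension one, write a Gaussian source as $\bX=gU+\bX'$, with $U\sim N(0,\eta)$ and $\bX'\sim N(0,\Sigma-\eta gg^T)$ independent. Then
\[
\EE[U|\bZ]=\eta g^T(I+\Sigma)^{-1}\bZ=\eta Z_k,
\]
so $I(U;\bZ)=I(U;Z_k)$. Let $\hat\bZ$ be the Gaussian descriptions at rates $r$. They add nondegenerate noise to $\bZ$, so we can choose $R$ with $I(U;\hat\bZ)<R<I(U;Z_k)$. Then $R+I(\bX;\hat\bZ|U)>G(r)$. This strict inequality persists if $\hat Z_k$ is made slightly noisier, and we do so.

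In dimension $n$, keep $\bX'$ and the noises i.i.d.\ Gaussian, but let $U$ be uniform on a code of rate $R$ and power at most $\eta$ that is reliably decodable from $Z_k$. The source is still $\Sigma$-bounded. Let $\bV$ be $\hat\bZ$ with the decoded codeword $\hat U$ appended to its $k$th entry. By Fano's inequality,
\[
H(\hat U|\bX)\le H(\hat U|U)+H(U|Z_k)=o(n),
\]
so the hypothesis of \eqref{main} holds for large $n$. But $I(\bX;\bV)\ge I(U;\hat U)+I(\bX;\hat\bZ|U)$, which exceeds $nG(r)$ for large $n$.

\section{Closing Remarks}\label{sec:closing}
The inequalities that solve Gaussian distributed source coding remain valid, in the form \eqref{main}, when the source is a channel code. What is required is that the descriptions be fine and that no encoder have a signal dimension to itself. Some condition on the rates is unavoidable, because a relay that can decode $U$ conveys information with $r_k=0$.

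Our thresholds $r_0$ and $C^*$ can be read off from the proof, but they are very large and we have not tried to reduce them. The capacity at intermediate link rates remains open. For several users we have determined only the sum capacity. We have also not settled the case $K\le L$, since the example in Theorem \ref{thm:main}(b) uses a source that independent users need not be able to generate.

\appendices
\section{Proof of Theorem \ref{thm:cran}}\label{app:cran}
\noindent\textbf{Converse Part:}

The range of $\Sigma$ is that of $H$. It contains $e_k$ exactly when row $k$ of $H$ is outside the span of the other rows. So Theorem \ref{thm:main}(a) applies. Differentiation shows that $0\le\partial G_\cS/\partial r_k\le\Sigma_{kk}e^{-2r_k}$, and that $G$ is strictly increasing in each $a_k$. Choose $\bar r\ge r_0$ with
\[
(1+c_2)\,e^{-2\bar r}\Tr\Sigma\le1.
\]
Let $\bar G$ be the supremum of $G(r)$ over those $r$ with $\min_kr_k\le\bar r$. Then $\bar G<G_\infty\triangleq\frac12\log\det(I+\Sigma)$. Choose $r^*$ with $G(r^*\mathbf 1)\ge\bar G$, and set $C^*=r^*+G_\infty$. If all $C_k\ge C^*$, then $r^*\mathbf 1$ is feasible in \eqref{cran}, so the value of \eqref{cran} is at least $\bar G$.

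Consider any code. We may center the codewords, since the base stations can add the means back. The users are independent, so the signals $X_k=\sum_lh_{kl}U_l$ are then $\Sigma$-bounded. Let $V_k$ be the index sent by base station $k$. By Fano's inequality, it suffices to show that $I\triangleq\frac1nI(\bX;\bV)$ is at most \eqref{cran}, and for this we may assume $I>\bar G$.

Put $r_k^\circ=\frac1nH(V_k|\bX)$. Every $r_k^\circ$ exceeds $\bar r$, since otherwise Theorem \ref{thm:main}, applied with the rates $\max\{r_k^\circ,\bar r\}$, would give $I\le\bar G$. Hence $G(r^\circ)\ge I>\bar G$. By continuity, there is an $x\ge0$ such that $r=r^\circ-x\mathbf 1$ satisfies $G(r)=I$ and $\min_kr_k>\bar r$. By the choice of $\bar r$,
\[
G(r^\circ)-I\le\frac x{1+c_2},\qquad G_\cS(r^\circ)\le G_\cS(r)+\frac x{1+c_2}.
\]
Corollary \ref{cor:subset}, applied at $r^\circ$, therefore gives $\frac1nI(\bX;\bV_\cS)\le G_\cS(r)+x$. The indices are independent given $\bX$, so for $\cS\ne[K]$,
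\[
G(r)=I\le\tfrac1nI(\bX;\bV_\cS)+\sum_{k\notin\cS}(C_k-r_k^\circ)\le G_\cS(r)+\sum_{k\notin\cS}(C_k-r_k).
\]
Thus $r$ is feasible in \eqref{cran}, and $I=G(r)$ is at most its value.

\medskip
\noindent\textbf{Direct Part:}

This part is known \cite{SSSK,SSPS,ZXYC}. For independent inputs and test channels $Z_k\to\hat Z_k$, distributed compression followed by multiple-access decoding achieves the sum rate $I(\bX;\hat\bZ)$, provided that
\[
I(\bZ_{\cS^c};\hat\bZ_{\cS^c}|\hat\bZ_\cS)\le\sum_{k\notin\cS}C_k\qquad\text{for all }\cS.
\]
Take $U_l\sim N(0,P_l)$, and let $\hat Z_k$ be $Z_k$ plus Gaussian noise of variance $1/(e^{2r_k}-1)$, or a constant if $r_k=0$. The sum rate is then $G(r)$, and the left side above equals $G(r)-G_\cS(r)+\sum_{k\notin\cS}r_k$.

\section{Auxiliary Lemmas}\label{app:aux}
The following facts are standard. Two other ideas in Section \ref{sec:many} also have precedents. Comparing expectations of a smoothed log-density through a Wasserstein coupling goes back to Polyanskiy and Wu \cite{PW}. Recoupling noises given a relay's index is in the spirit of \cite{WBO,BWO}.

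\begin{lemma}[\cite{Follmer,Lehec}]\label{aux:follmer}
Let $B$ be a Brownian motion in $\RR^n$ with a fixed starting point, and let $V$ be the finite-valued output of a channel with input $B(1)$. Let $f(u)$ be $\nabla_z\log\Pr\{V=v|B(u)=z\}$ evaluated at $(v,z)=(V,B(u))$. In the filtration generated by $V$ and $B$, the process $f$ is a martingale on $[0,1)$ and $B(u)-\int_0^uf$ is a Brownian motion. Moreover,
\[
f(u)=\frac{\EE[B(1)|V,B(u)]-B(u)}{1-u},\qquad I(B(u);V)=\frac12\int_0^u\EE|f(t)|^2\,dt.
\]
\end{lemma}

\begin{lemma}[\cite{Lehec}]\label{aux:girsanov}
If $W$ is a Brownian motion and $g$ is an adapted process, then the law of $W+\int g$ on $[0,T]$ has relative entropy at most $\frac12\int_0^T\EE|g(t)|^2dt$ with respect to the law of $W$.
\end{lemma}

\begin{lemma}[\cite{GSV,LS}]\label{aux:immse}
Let $M$ be square-integrable and independent of a Brownian motion $W$. Put $\Omega_t=tM+W_t$ and $\hat M_t=\EE[M|\Omega_t]$. Then $\Omega_t-\int_0^t\hat M_s\,ds$ is a Brownian motion, $\EE|M-\hat M_t|^2$ is nonincreasing in $t$, and
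\[
I\big(M;(\Omega_t)_{t\le\gamma}\big)=I(M;\Omega_\gamma)=\frac12\int_0^\gamma\EE|M-\hat M_t|^2\,dt.
\]
\end{lemma}

\begin{lemma}[\cite{Talagrand}]\label{aux:talagrand}
If $\nu=N(x,\tau I_n)$, then every probability measure $\mu$ on $\RR^n$ satisfies $W_2^2(\mu,\nu)\le2\tau D(\mu\|\nu)$, where $W_2$ is the quadratic Wasserstein distance.
\end{lemma}

\end{document}
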